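\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\gtop{g_4^{\mathrm{top}}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\eps{\varepsilon}
\title{4-braid knots with maximal 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a 4-braid knot other than the figure-eight knot has topological 4-genus equal to its Seifert genus if and only if its signature is maximal. This answers a question of Baader, Lewark, Misev and Tru\"ol, who proved the statement for 3-braids. It is false for 5-braids, but we show that for every number of strands there are only finitely many exceptions.
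\end{abstract}
\maketitle

\section{Introduction}
The signature, the topological and smooth 4-genera, and the Seifert genus of a knot $K$ satisfy
\[ |\sigma(K)|\leq 2\gtop(K)\leq 2g_4(K)\leq 2g(K), \]
see \cite{KT,P}. Thus a knot with maximal signature has maximal topological 4-genus. The converse fails for the figure-eight knot. Liechti~\cite{L} proved it for positive braid knots, and Baader--Lewark--Misev--Tru\"ol \cite[Theorem~1.1]{BLMT} proved it for all 3-braid knots except the figure-eight knot. The latter authors note that it fails again in braid index~5, for instance for the knot $8_1$. They leave braid index~4 open, and remark that a counterexample would need at least 13 crossings. We settle this case.

\begin{theorem}\label{thm:main}
Let $K$ be a $4$-braid knot other than the figure-eight knot. Then
\[ |\sigma(K)|=2g(K)\quad\Longleftrightarrow\quad \gtop(K)=g(K). \]
If these equalities hold, then $K$ or its mirror is strongly quasipositive.
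\end{theorem}

The knot $8_1$ shows that four strands is the largest possible number here. On more strands, the equivalence survives up to finitely many exceptions. Write $\Sigma(K)$ for the double branched cover of $K$.

\begin{theorem}\label{thm:general}
Let $K$ be a knot of genus $g\geq3$ such that $H_1(\Sigma(K))$ is generated by $2g-3$ elements, for example a knot of bridge number at most $2g-2$. Then $|\sigma(K)|=2g$ if and only if $\gtop(K)=g$. Consequently, for each $n$, only finitely many $n$-braid knots $K$ satisfy $|\sigma(K)|<2g(K)=2\gtop(K)$.
\end{theorem}

An earlier result in this direction is due to Baader~\cite{Ba}: if $|\sigma(K)|<2g(K)$, then some connected sum of copies of $K$ has non-maximal topological 4-genus. Another question from \cite{BLMT}, on the exact 4-genus of positive 3-braid knots, was recently answered by Yanagida~\cite{Y}.

Theorem~\ref{thm:general} reduces Theorem~\ref{thm:main} to knots of genus one and two, where most of the work lies. The arguments for 3-braids in \cite{LL,BLMT} use words in the band generators whose length realises the genus. Such words always exist on three strands~\cite{Be}, but Hirasawa and Stoimenow~\cite{HS} showed that they need not exist on four. We prove that they do exist for the knots that concern us.

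\begin{theorem}\label{thm:band}
Every $4$-braid knot $K$ with $g_4(K)=g(K)$ is the closure of a word of length $2g(K)+3$ in the band generators of $B_4$ and their inverses.
\end{theorem}

In the next section we prove Theorem~\ref{thm:general} by a local-global argument for Seifert forms. Section~\ref{sec:words} treats band words with one or two negative letters, and Section~\ref{sec:fol} proves Theorem~\ref{thm:band} using braid foliations. In the last section, the Burau representation disposes of the remaining words.

\section{Isotropic vectors of Seifert forms}\label{sec:seifert}
Let $F$ be a Seifert surface of genus $g$ for a knot $K$, with Seifert form $V$ on $H=H_1(F)$. Put $M=V+V^{\top}$, $\omega=V-V^{\top}$ and $q(x)=V(x,x)$. Since $\omega$ is unimodular, there is an endomorphism $\Gamma$ of $H$ with $V(x,y)=\omega(\Gamma x,y)$. Its $\omega$-adjoint is $1-\Gamma$, and
\[ V(y,x)=\omega((\Gamma-1)x,y),\qquad M(x,y)=\omega((2\Gamma-1)x,y). \]
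Over any field, an eigenspace of $\Gamma$ whose eigenvalue satisfies $2\lambda=1$ is the radical of $M$. Every other eigenspace is isotropic for $\omega$ and $M$, so it has dimension at most $g$.

Call $x\in H$ \emph{free} if $x$ and $\Gamma x$ are linearly independent modulo every prime.

\begin{lemma}\label{lem:free}
If there is a free $x$ with $q(x)=0$, then $\gtop(K)<g$.
\end{lemma}
\begin{proof}
The vectors $\Gamma x$ and $(\Gamma-1)x$ form a basis of a summand, so there is $y$ with $V(x,y)=1$ and $V(y,x)=0$. On the span of $x$ and $y$ we have $\det(tV-V^{\top})=t$. By \cite[Proposition~9]{FL}, $F$ then contains a genus one subsurface bounded by a knot with Alexander polynomial~1. By Freedman's theorem~\cite{F}, it can be replaced by a locally flat disc in $B^4$.
\end{proof}

We say that $M$ is \emph{locally split} if it is indefinite and, for every odd prime $p$, the form $q$ has a zero in $H/pH$ outside the radical of $M$ modulo $p$. By the Chevalley--Warning theorem, such a zero exists whenever $M$ has rank at least 3 modulo $p$.

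\begin{lemma}\label{lem:split}
If $g\geq2$ and $M$ is locally split, then $(H,M)$ is an orthogonal sum $\langle e,f\rangle\oplus L$ with $q(e)=q(f)=0$ and $M(e,f)=1$.
\end{lemma}
\begin{proof}
The determinant of $M$ is odd, so a zero as above also exists for $p=2$. By Hensel's lemma, $M$ represents the hyperbolic plane over every $\Z_p$, and it does so over $\mathbb R$. Hence some lattice in the genus of $M$ contains a hyperbolic plane \cite[102:5]{OM}. An even lattice with a hyperbolic summand is unique in its genus \cite[Corollary~1.13.4]{N}.
\end{proof}

The next lemma is a simple case of Ekedahl's sieve~\cite{E}.

\begin{lemma}\label{lem:sieve}
Let $n\geq 2$, and let $J\subset\Z[v_1,\dots,v_n]$ be an ideal whose complex zero set has dimension at most $n-2$. Suppose that for every prime $p$, some point of $\F_p^n$ is not a zero of $J$. Then some $v\in\Z^n$ is a zero of $J$ modulo no prime.
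\end{lemma}
\begin{proof}
After a change of basis of $\Z^n$, some element $h_1\in J$ has leading term $cv_n^k$ as a polynomial in $v_n$, with $c\in\Z\setminus\{0\}$. By the hypothesis on the dimension, $J$ also contains a non-zero $h_2\in\Z[v_1,\dots,v_{n-1}]$. For the finitely many primes $p$ with $p\mid c$ or $p\leq k$, prescribe $v$ modulo $p$ so that it is not a zero of $J$. Choose $v_1,\dots,v_{n-1}$ subject to these congruences with $h_2\neq0$. For each further prime dividing this value of $h_2$, prescribe $v_n$ so that $h_1(v)\not\equiv0$. The Chinese remainder theorem provides $v_n$.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that $M$ is locally split. If $g\geq3$, or if $g=2$ and all complex eigenspaces of $\Gamma$ are one-dimensional, then $\gtop(K)<g$.
\end{proposition}
\begin{proof}
Take $e,f,L$ from Lemma~\ref{lem:split}. For $v\in L$, put $x(v)=e+v-q(v)f$. Then $q(x(v))=0$, and over any field $v\mapsto x(v)$ is an injection into the affine hyperplane $E=\{x: M(x,f)=1\}$. Let $J$ be the ideal generated by the $2\times2$ minors of $(x(v),\Gamma x(v))$. Its zeroes are those $v$ for which $x(v)$ is an eigenvector of $\Gamma$. By Lemma~\ref{lem:free}, it suffices to check the hypotheses of Lemma~\ref{lem:sieve}, with $n=2g-2$.

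The radical of $M$ misses $E$, and any other eigenspace, of dimension $k\leq g$, meets $E$ in dimension at most $k-1$. Over $\mathbb C$ we have $k-1\leq 2g-4$ in both cases of the proposition. Over $\F_p$, the dimensions $k_i$ of these eigenspaces add up to at most $2g$, so $E$ contains at most $\sum p^{k_i-1}\leq2p^{g-1}$ eigenvectors. This is less than $p^{2g-2}$ unless $p=g=2$.

In that case, $v=0$ will do if $e$ is not an eigenvector modulo 2. Otherwise, exchange $e$ and $f$ at the outset. The eigenspace of $f$ then misses $E$, and the other eigenspace contains at most two of the four points $x(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $F$ of minimal genus. As $M$ presents $H_1(\Sigma(K))$, it has rank at least 3 modulo every prime. So if $|\sigma(K)|<2g$, then $M$ is locally split, and Proposition~\ref{prop:local} applies. If $K$ has bridge number $b$, then $\Sigma(K)$ has a Heegaard splitting of genus $b-1$, so $b-1$ elements generate its homology. Exceptional $n$-braid knots therefore have genus at most $\max(2,(n+1)/2)$. By Birman--Menasco \cite{BM} (see also \cite{I}), there are only finitely many knots of given genus and braid index.
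\end{proof}

\section{Band words on four strands}\label{sec:words}
Place four punctures at the \emph{corners} $1,2,3,4$ of a square. The \emph{band generators} of $B_4$ are the positive half twists along the \emph{sides} $s_i$, joining $i$ to $i+1$ modulo 4, and along the \emph{diagonals} $d$ and $d'$, joining $1$ to $3$ and $2$ to $4$. They satisfy \cite{BKL}
\begin{equation}\label{eq:rel}
\begin{aligned}
s_1s_2&=s_2d=ds_1,&\qquad s_2s_3&=s_3d'=d's_2,\\
s_3s_4&=s_4d=ds_3,& s_4s_1&=s_1d'=d's_4,
\end{aligned}
\end{equation}
and opposite sides commute. The rotation by a quarter turn is
\[ \delta=s_1s_2s_3=s_1s_3d'=s_2s_4d. \]
We call the twelve products in \eqref{eq:rel} \emph{ascending}, and write $\bar x$ for $x^{-1}$. A relation $xy=yz=zx$ from \eqref{eq:rel} gives
\begin{equation}\label{eq:slide}
\bar xy=y\bar z,\qquad x\bar y=\bar zx,\qquad \bar yx=z\bar y,\qquad y\bar x=\bar xz.
\end{equation}
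So a negative letter can be moved past a positive one, unless the two lie on the same chord or on different diagonals.

A word in these letters has a \emph{band surface}, made of four discs and one band per letter, and bounded by the closure of the word. We call words \emph{equivalent} if they are related by the above relations, cyclic permutations, rotations of the square, and reversal of the word combined with a reflection of the square. Equivalent words have isotopic unoriented band surfaces. A \emph{subword} is obtained by deleting letters, which need not be consecutive. A word is \emph{reducible} if it is equivalent to one in which some corner meets only one letter. Its closure is then the closure of a 3-braid.

A \emph{cycle} is a subword whose chords form a simple closed path. It defines a curve $c$ on the band surface, which is unknotted because it has an arc presentation with at most four arcs. Put $Q(c)=-2V(c,c)$. Then
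\begin{equation}\label{eq:Q}
Q(c)=(\text{exponent sum of }c)+\kappa(c),
\end{equation}
where $\kappa$ depends on the cyclic order of the chords in the word, as follows.
\begin{itemize}
\item For two letters, $\kappa=0$.
\item For three letters, $\kappa=-1$ if consecutive chords are ascending, and $\kappa=1$ otherwise.
\item For four letters, $\kappa=-2$ for the orders $s_1s_2s_3s_4$, $s_1s_3d'd$, $s_3s_1d'd$, $s_2s_4dd'$ and $s_4s_2dd'$. For their reverses $\kappa=2$, and otherwise $\kappa=0$.
\end{itemize}
Indeed, changing the sign of a letter changes $Q$ by 2. The positive cycles with two letters or with $\kappa<0$ give Hopf bands, by \eqref{eq:rel}. Taking the inverse word mirrors the surface, so reversing the order negates $\kappa$. Finally, the remaining orders agree with their reverses up to commutation and rotation.

Call a word \emph{tight} if its band surface contains neither a homologically non-trivial slice curve of framing zero, nor a genus one subsurface bounded by a slice knot. A band word whose closure is a knot with $g_4$ equal to the genus of the band surface is tight, since either object would allow a surgery in $B^4$. Tightness passes to subwords and to equivalent words. Tight words obey three rules.
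\begin{enumerate}
\item[(Z)] No cycle has $Q=0$. In particular, no chord occurs with both signs.
\item[(S)] No two cycles with $Q=2$ and $Q=-2$ lie in complementary intervals of the cyclic word.
\item[(T)] If $\bar y\bar y$ are consecutive letters, no cycle through one of them has $Q=4$.
\end{enumerate}
In (S), the two curves would form an unlink, and their band sum in the surface would be a ribbon curve of framing zero. For (T), recall that doubling a letter plumbs a Hopf band. So we would find a negative Hopf band plumbed to an unknotted annulus with two full twists of the opposite sign. The boundary of this plumbing is the slice knot $6_1$.

\begin{lemma}\label{lem:forbidden}
Let $\bar s_1u$ be tight, with $u$ positive. Then $u$ has none of the subwords
\[ s_1,\quad s_2d,\quad d's_4,\quad s_2s_3s_4,\quad s_3d'd,\quad d'ds_3,\quad d'dd's_2,\quad dd'dd'. \]
If $u$ is a word in $d$ and $d'$ containing $d'dd'd$, then $u$ is the word $d'dd'd$.
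\end{lemma}
\begin{proof}
The first six subwords violate (Z). The seventh equals $d'ds_2s_3$, which contains the sixth. The eighth reduces to the seventh by $\bar s_1d=s_2\bar s_1$. For the last claim, we must have $u=d'^ad^bd'^cd^e$. By $\bar s_1d'=d'\bar s_4$ and a rotation, $\bar s_1u$ is equivalent to $\bar s_1d^{a-1}d'^bd^cd'^ed$. Hence $a=1$, and repeating the argument gives $b=c=e=1$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $\beta$ be a tight word with exactly one negative letter, whose closure is a knot. Then $\beta$ is reducible, or its band surface is a plumbing of positive Hopf bands.
\end{proposition}
\begin{proof}
Assume that $\beta$ is not reducible.

Suppose first that in all equivalent words the negative letter is a diagonal, say $\bar d$. By \eqref{eq:slide}, it is then never followed by $s_1$ or $s_3$, and never preceded by $s_2$ or $s_4$. Move it to the right, using $\bar ds_2=s_1\bar d$ and $\bar ds_4=s_3\bar d$, until it meets $d'$. Then $\beta=\bar duv$, where $u$ begins and ends with $d'$ and $v$ is a word in the sides. Moving $\bar d$ to the left through $v$ shows that $v$ only involves $s_1$ and $s_3$.

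If $u$ had no letter at corner 1, then moving the letters $s_1$ of $v$ across $\bar d$ would show $\beta$ to be reducible. The same holds for corner 3. So, up to rotation, $u$ contains two opposite sides, or $s_1$ and $s_2$. Opposite sides violate (Z), together with $\bar d$ and the first or last $d'$. So does $\bar ds_1s_2$. Finally, $\bar dd's_2s_1d'=\bar ds_2s_3s_4s_1$ contains $\bar ds_3s_4$, which violates (Z) as well.

We may thus assume $\beta=\bar s_1u$. The identities
\begin{equation}\label{eq:pass}
\bar s_1s_4=d'\bar s_1,\qquad \bar s_1d=s_2\bar s_1,\qquad \bar s_1s_3=s_3\bar s_1
\end{equation}
let us arrange that $u$ begins with a letter at corner 2. They also show that $\beta$ is reducible if all letters of $u$ at corner 1 precede all those at corner 2.

Suppose that $u$ does not contain $d'd$. By Lemma~\ref{lem:forbidden}, a letter at corner 2 can then precede one at corner 1 only if they are $s_2$ and $s_4$, and only $s_2$ and $s_4$ occur between them. These commute, so $\beta$ would be reducible. Hence $u$ contains $d'd$.

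By Lemma~\ref{lem:forbidden}, $u$ now begins with $d'$ and contains no $s_4$. Moreover, each $s_3$ precedes the first $d$, and each $s_2$ follows the last $d$. If some $d'$ lay between two letters $d$, the lemma would exclude $s_2$ and $s_3$, and give $u=d'dd'd$. The closure would not be a knot. Therefore, by the lemma again,
\[ \beta=\bar s_1\,d'^as_3^bd^cs_2^ed'^f\qquad(a,c\geq1;\ b,e,f\geq0). \]
Deplumbing positive Hopf bands, we reach $a=c=1$, and then
\[ \bar s_1d's_3^bds_2^ed'^f=d'd^{b+1}d'^e\bar s_3d'^f. \]
Deplumb until $d$ occurs once, and remove the discs 1 and 3 in turn. What is left is the band surface of $d'^{1+e+f}$ on two discs, a plumbing of positive Hopf bands.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\beta$ be a tight word with exactly two negative letters and at least three positive letters, whose closure is a knot $K$. Then $K$ is a $3$-braid knot.
\end{proposition}
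\begin{proof}
The number of positive letters is odd. Assume that $\beta$ is not reducible, and choose it within its equivalence class so that the negative letters are as close as possible.

If they are not adjacent, then neither can be moved towards the other. So $\beta=\bar du\bar dv$ up to rotation, where $u$ begins and ends with $d'$. By (S), $u=d'$ and $v$ has no repeated letter. By (Z), $v$ contains no opposite sides. Hence $v$ has at most three letters, and so exactly two. As $K$ is a knot, these form a tree together with $d'$, so they are $s_1,s_2$ or $s_3,s_4$. Then $\beta$ is reducible, a contradiction.

So $\beta=\bar y_1\bar y_2u$ with $u$ positive. Up to equivalence there are six cases. We show that $K$ is the figure-eight knot in the first, and that each of the others is impossible or leads to an earlier case. We write $x<y$ if $x$ precedes $y$ in $u$.

\smallskip\noindent\emph{Case 1: $\beta=\bar y\bar yu$.} By (Z) and (T), every cycle made of one $\bar y$ and letters of $u$ has $Q=2$. If $u$ has three letters, they form a tree. The band surface is then a plumbing of a positive and a negative Hopf band, and $K$ is the figure-eight knot.

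Otherwise, (S) shows that $u$ contains each of the other five chords exactly once, and that no triangle in $u$ is ascending. Suppose $y=s_1$. By \eqref{eq:Q}, we have $d<s_2$ and $s_4<d'$, and $s_3$ lies between $d$ and $d'$, but not between $s_2$ and $s_4$. If $d'<s_3<d$, then $s_4<s_3<s_2$. If $d<s_3<d'$, the two triangles in $u$ force $s_4<s_3<s_2$ too. Both are contradictions.

Suppose $y=d$. Then $s_2<s_1$ and $s_4<s_3$, and $d'$ lies between $s_1$ and $s_3$ as well as between $s_2$ and $s_4$. Up to rotation, $s_2<s_1<d'<s_4<s_3$. So $u$ contains the ascending triangle $s_1d's_4$, a contradiction.

\smallskip\noindent\emph{Case 2: $y_2y_1$ is ascending.} Say $\bar y_1\bar y_2=\bar s_2\bar s_1=\bar s_1\bar d$. By (Z), $u$ is a word in $s_3,s_4,d'$ containing neither $d's_4$ nor $s_3s_4$. So all letters $s_4$ come first, and $\beta$ is reducible by \eqref{eq:pass}.

\smallskip\noindent\emph{Case 3: $\beta=\bar s_1\bar s_3u$.} Since $\bar s_1\bar s_3d=d'\bar s_1\bar s_3$, we may assume that $u$ does not begin with $d$. If it begins with a side, say $s_2$, then $\bar s_1\bar s_3s_2=d'\bar s_3\bar d$ leads to Case~2. So $u$ begins with $d'$, and by (Z) it contains no side. It contains $d$, because $\beta$ is not reducible. By Lemma~\ref{lem:forbidden} and parity, $u=d'^ad^bd'^c$ with $a,b\geq1$. Move $\bar s_3$ to the right across $d'^ad^b$, which turns it into $\bar s_1$. Move the original $\bar s_1$ to the left across $d'^c$, which does not change it. We are in Case~1.

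\smallskip\noindent\emph{Case 4: $\beta=\bar s_1\bar s_2u$.} We have
\[ \bar s_1\bar s_2s_4=d'\bar s_1\bar s_2,\qquad \bar s_1\bar s_2d'=s_3\bar s_1\bar s_2,\qquad \bar s_1\bar s_2d=s_2\bar s_1\bar s_1. \]
So if $u$ begins with $d$, or by symmetry ends with $d$, we reach Case~1. Otherwise we may assume that $u$ begins with $s_3$. By (Z), $u$ contains neither $s_3d'$ nor $s_4s_3$. In particular, it is a word in $s_3,s_4,d$. An ascending pair of consecutive letters could be moved to the front by \eqref{eq:rel} and made to begin with $d$. So we may assume there is none.

It follows that $u=s_3^ad^bs_4^c$, and $a,b,c\geq1$ since $\beta$ is not reducible and $u$ does not end with $d$. The cycles $\bar s_1\bar s_2d$ and $\bar s_1\bar s_2s_3s_4$ have $Q=-2$, so $a=b=c=1$ by (S). But the closure of $\bar s_1\bar s_2s_3ds_4$ is not a knot.

\smallskip\noindent\emph{Case 5: $\beta=\bar d\bar s_1u$.} Up to reversal, this also covers $\bar s_2\bar du$. If $u$ begins or ends with $s_2$, we reach Case~1, as $\bar d\bar s_1s_2=s_1\bar d\bar d$ and $s_2\bar d\bar s_1=\bar s_1\bar s_1d$. By (Z), $u$ contains none of $d's_4$, $s_3s_4$, $d's_3$. After commuting $s_2$ and $s_4$, we thus have $u=s_4^av$ with $v$ a word in $s_2,s_3,d'$.

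As in Case~4, we may assume that $v$ has no ascending pair of consecutive letters, and neither begins nor ends with $s_2$. If $v$ is a power of one letter, $\beta$ is reducible. Otherwise $v=s_3^bs_2^cd'^e$ with $b,c,e\geq1$. The cycles $\bar d\bar s_1s_2$ and $\bar d\bar s_1s_3d'$ have $Q=-2$, so (S) gives $a\leq1$ and $b=c=e=1$. By parity $a=0$. But the closure of $\bar d\bar s_1s_3s_2d'$ is not a knot.

\smallskip\noindent\emph{Case 6: $\beta=\bar d\bar d'u$.} Here $u$ is a word in the sides. We have $\bar d\bar d's_1=s_3\bar d\bar d'$ and $\bar d\bar d's_2=s_1\bar d\bar s_3$, and likewise after rotation by a half turn. So if $u$ contains $s_2$ or $s_4$, we reach Case~5. Otherwise $u=s_1^as_3^b$, and $\beta$ is reducible because $\bar d's_1^a=s_4^a\bar d'$.
\end{proof}

\section{Braid foliations of 4-braids}\label{sec:fol}
In this section we prove Theorem~\ref{thm:band}. Let $K$ be a non-trivial 4-braid knot with $g_4(K)=g(K)$, and let $F$ be a Seifert surface of minimal genus. The hypothesis enters through the following observation.
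\begin{enumerate}
\item[(R)] Let $S\subset F$ be a subsurface such that every component of $F\setminus S$ meets $K$. Then $\partial S$ bounds no smooth oriented surface in $B^4$ without closed components whose Euler characteristic exceeds $\chi(S)$.
\end{enumerate}

We use the following facts from the theory of Bennequin and Birman--Menasco \cite{Be,BM}, as presented in \cite{BF}. The surface $F$ can be placed so that it meets the braid axis in $4+m$ positive and $m$ negative \emph{vertices}. All but finitely many pages meet $F$ in four \emph{a-arcs} and $m$ \emph{b-arcs}. An a-arc joins a positive vertex to a \emph{puncture}, that is, a point of $K$. A b-arc joins a negative vertex to a positive one, and has punctures on both sides. Each remaining page contains one saddle, of type aa, ab or bb, which has a sign. The surface is cut into \emph{tiles}, one for each saddle, and $\chi(F)$ is the number of vertices minus the number of tiles \cite[Theorems~1.1 and~1.2]{BF}. An \emph{edge} is a maximal family of parallel b-arcs.
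\begin{enumerate}[label=(F\arabic*)]
\item Suppose a vertex meets only b-arcs and lies in exactly two tiles, of opposite signs. Then an exchange move and an isotopy reduce $m$, and preserve the number of strands \cite[\S2.4]{BF}.
\item If the two tiles along an edge have the same sign, an isotopy retiles their union and lowers the valence of both ends of the edge \cite[Theorem~2.1]{BF}.
\item The writhe of a closed braid bounding a foliated surface is the signed count of the saddles \cite{Be}.
\end{enumerate}
Choose the closed 4-braid and the surface so that $m$ is minimal, and then so that the number of edges is minimal. If $m=0$, then $F$ is a band surface and we are done. So assume $m>0$.

We view the axis as the boundary circle of each page, and call the counterclockwise direction \emph{right}. The \emph{type} of a b-arc $np$, with $n$ negative and $p$ positive, is the signed count of the vertices passed when going right from $n$ to $p$. It is the number of punctures on that side, hence $1$, $2$ or $3$.

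An ab-saddle replaces a b-arc $np$ and an a-arc at $r$ by the b-arc $nr$ and an a-arc at $p$. The type changes by $\pm(1+k)$, where $k$ is the number of a-arcs ending between $p$ and $r$. If $k=0$, then $p$ and $r$ are neighbours on the axis. A bb-saddle replaces $np$ and $n'p'$ by $np'$ and $n'p$. Each of the four intervals between these vertices is cut off by one of the four b-arcs, and so accounts for exactly one puncture. Thus both types jump from 1 to 3, or both from 3 to 1. In all cases, the sign of the saddle is determined by the side of the b-arc on which it is attached, that is, by whether the type increases or decreases.

\begin{lemma}\label{lem:norepeat}
Every negative vertex has valence at least $3$, and no two edges have the same pair of ends. No b-arc has type $2$.
\end{lemma}
\begin{proof}
The type changes at every tile around a negative vertex, so its valence is not 1. It is not 0 because $F$ is connected, and it is not 2 by (F1).

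Suppose two edges have the same ends. A b-arc from each gives a simple closed curve $\gamma$. It lies in a sphere made of two pages, and $F$ is transverse to this sphere along $\gamma$. So $\gamma$ is an unknot of framing zero. By (R), it bounds a disc in $F$. This disc is a union of bb-tiles, which are quadrilaterals, so Euler's formula gives $\sum(4-\deg v)=6$ over its vertices. The two boundary vertices contribute at most 4. Hence some interior vertex has valence at most 3. Around it the types alternate between 1 and 3, and so the signs alternate. Thus it has valence 2, contradicting (F1).

An edge $np$ of type 2 begins and ends in ab-saddles with $k=0$. So just before and just after, $n$ is joined to a neighbour of $p$. By the above, these two neighbours differ. The type at $n$ therefore runs through $1,2,3$ or $3,2,1$, and the two saddles have the same sign. Now (F2) reduces the number of edges, a contradiction.
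\end{proof}

Every b-arc now cuts off a single puncture. The b-arcs around one puncture are nested around its a-arc. We call this configuration a \emph{stack}, and the number of its b-arcs its \emph{depth}. A stack of depth zero is \emph{empty}. The vertices of the four stacks form four intervals of the axis, each of odd length and signed count 1.

An aa-saddle involves two empty stacks and does not change these intervals. We call the other saddles \emph{moves}. Listing the vertices of the four stacks from left to right, cyclically, they are
\begin{align*}
\text{bb:}\qquad& nZp\mid I\mid n'Z'p'\mid U\ \longrightarrow\ Z\mid pIn'\mid Z'\mid p'Un,\\
\text{ab:}\qquad& nZp\mid I\mid r\mid U\ \longrightarrow\ Z\mid p\mid I\mid rUn,
\end{align*}
and their left-right reflections, which are also their inverses. Here $Z,Z',I,U$ are stacks. Give the displayed moves the sign $\eps=1$, and their reflections the sign $\eps=-1$. In an ab-move, the puncture at $r$ travels to $p$, and passes the puncture of $I$ on the side away from the axis. We call the former the \emph{runner} and the latter the \emph{bystander}.

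Each move \emph{draws on} a pair of opposite stacks, namely the first and third on the left-hand side. For each of the two opposite pairs, at most one move can draw on it. By Lemma~\ref{lem:norepeat}, a move is never followed by its inverse. So between two moves, one opposite pair is \emph{active}, meaning that the next move draws on it. The other pair is \emph{passive}, meaning that the inverse of the previous move draws on it. In a bb-move, the active stacks lose a b-arc and the passive ones gain one. In an ab-move, the runner is active and empty, and becomes passive. The bystander is passive, keeps its depth, and becomes active. The other two stacks behave as in a bb-move.

The two passive stacks are never both empty, and neither are the two active ones. This has the following consequence.
\begin{equation}\label{eq:aa}
\text{An aa-saddle can only occur between two successive moves of type ab.}
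\end{equation}

Cut all aa-bands out of $F$. This leaves a foliated subsurface $F'$ with the same moves, bounded by a closed braid. Until the end of Lemma~\ref{lem:pairs}, punctures are followed along this braid. Every puncture is a runner at some time, since otherwise the depth of its stack could not be periodic.

The axis carries an even number of vertices. Colour them alternately 0 and 1. The two ends of a b-arc have the same colour, and so do all the vertices involved in one move. Thus $F'=F_0\sqcup F_1$, and moves and punctures have colours. Successive moves have different colours, because the outermost vertices of $Z$ are neighbours of $n$ and $p$, and the stack $Z$ remains active.

Let $A_j$ and $C_j$ be the numbers of ab- and bb-moves of colour $j$. A move changes the number of b-arcs of type 3 by $\eps$ or $2\eps$, respectively. Hence, summing over the moves of one colour or of both colours,
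\begin{equation}\label{eq:balance}
\sum_{\text{all moves}}\eps=\frac12\sum_{\text{ab-moves}}\eps .
\end{equation}

\begin{lemma}\label{lem:colour}
There are two punctures of each colour. All ab-moves of colour $j$ have the same sign $\eps_j$, and $\chi(F_j)=2-A_j/2$.
\end{lemma}
\begin{proof}
Let $F_j$ have $k_j$ punctures and $m_j$ negative vertices. Since $F$ is connected, $k_j>0$, and hence $A_j>0$. The valence of a negative vertex is even, because the types alternate, so it is at least 4. Therefore $A_j+2C_j\geq4m_j$, and
\[ \chi(F_j)=k_j+2m_j-A_j-C_j\leq k_j-A_j/2. \]
If $k_j=1$, then $\partial F_j$ bounds a disc, which contradicts (R). So $k_0=k_1=2$, and $\partial F_j$ is a torus link $T(2,w_j)$. By (F3) and \eqref{eq:balance}, $|w_j|\leq A_j/2$, with equality only if all ab-moves of colour $j$ have the same sign. But (R) gives $\chi(F_j)\geq2-|w_j|$, so equality holds throughout.
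\end{proof}

Define a height function on the gaps between vertices in the universal cover of the axis. It increases by the sign of each vertex as we move right. Label each lifted stack by the height at its left end, so that consecutive stacks have consecutive labels. From the displayed moves we read off that a move changes the label of each puncture by $-\eps$, with two exceptions. The label of a runner changes by $-2\eps$, and that of a bystander does not change.

\begin{lemma}\label{lem:pairs}
The ab-moves can be grouped into pairs with the following properties. The two moves of a pair have the same sign, and only bb-moves lie between them. One of them exchanges two of the punctures, and the other exchanges the other two.
\end{lemma}
\begin{proof}
Suppose first that $\eps_0=\eps_1$, and by symmetry that both are $1$. Couple each active stack with the passive stack on its left. The runner and bystander of an ab-move then form a couple, so all moves preserve the two couples. Let them occupy $2\ell$ and $2\ell'$ vertices. At every move, the interval occupied by a couple shifts left by one vertex, and its signed count remains 2. So the sequence of signs along the axis has period $2\ell$ and mean $1/\ell$. For the same reason it has mean $1/\ell'$, so $\ell=\ell'$.

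After an ab-move in a couple, its active stack has depth $\ell-1$. So the next ab-move in that couple comes exactly $\ell$ moves later. Thus the ab-moves alternate between the two couples, and the gaps between them alternate between two lengths. By \eqref{eq:balance}, the number of ab-moves is even, and there is at least one bb-move. Hence every second gap contains a bb-move. Pair the ab-moves across these gaps, which contain no aa-saddle by \eqref{eq:aa}.

Now suppose that $\eps_0=-\eps_1$. Between two of its runs, a puncture stays attached to the same vertex, and its stack is empty at both ends of this period. So its label has no net change. Over one turn around the axis, the labels of the two punctures of colour 0 therefore change by $-2\eps_0A_0$ in total. Computing the same total move by move, we get
\[ -2\eps_0A_0=-2\sum_{\text{all moves}}\eps\;-\;\eps_0A_0+\sum_{\text{bystander of colour }0}\eps. \]
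By \eqref{eq:balance}, the last sum equals $\eps_1A_1$. It must then consist of all ab-moves of colour 1 and none of colour 0. So runner and bystander always have different colours. Moreover, in every exchange the puncture of colour 0 moves in the same direction, say left.

It follows that the cyclic order of the colours is alternating after every second ab-move. Starting from the order $1010$, the first two punctures are exchanged, say. This gives $0110$, where the only possible exchange is that of the other two. Pair these two moves. The runner of the second is the stack $Z$ of the first, which has remained active. It was opposite to the first runner, so the two moves have the same colour. Hence they have the same sign and are not successive moves, and \eqref{eq:aa} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Slide the punctures along their a-arcs towards the axis, and use the labels modulo 4 to identify each regular page with the standard punctured disc. An aa-saddle then contributes a band generator or its inverse to the braid. A bb-move does not move the punctures but shifts their labels, so it contributes $\delta^{-\eps}$. An ab-move contributes $s_i^{\eps}\delta^{-\eps}$ for some $i$, because for $\eps=1$ the runner passes counterclockwise around the bystander.

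Conjugation by $\delta$ permutes the band generators by a rotation, so we may redistribute the powers of $\delta$. By \eqref{eq:balance}, there is exactly one factor $\delta^{-\eps}$ for each pair in Lemma~\ref{lem:pairs}. That pair then contributes $(s_is_{i+2})^{\eps}\delta^{-\eps}$, which is a diagonal or its inverse. If there are $R$ saddles of type aa, we obtain a band word for $K$ of length
\[ R+\tfrac12(A_0+A_1)=R+4-\chi(F_0)-\chi(F_1)=4-\chi(F)=2g(K)+3. \qedhere\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $K$ be a knot that is the closure of $\beta\in B_4$, of writhe $w$. Let $\Delta$ be its symmetric Alexander polynomial, with $\Delta(1)=1$. The reduced Burau matrix $\psi(\beta)$ has determinant $(-t)^w$, and $\det(1-\psi(\beta))$ equals $(1+t+t^2+t^3)\Delta(t)$ up to a unit. The idea of bounding $\Delta$ by the unitarity of $\psi$ goes back to Jones~\cite{J}.

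\begin{lemma}\label{lem:unitary}
For $0<\theta<\pi/2$, the number $\Delta(e^{i\theta})\sin(2\theta)/\sin(\theta/2)$ lies between the least and the greatest of the three numbers
\[ 8\cos^3\Big(\frac{w\theta}6+\frac{2\pi k}3\Big),\qquad k=0,1,2. \]
In particular, $|\Delta(e^{\pi i/3})|\leq 8/\sqrt3<5$.
\end{lemma}
\begin{proof}
For $t=e^{i\theta}$ in this range, the $\psi$-invariant Hermitian form of Squier~\cite{S} is definite. So the eigenvalues of $\psi(\beta)$ can be written as $-e^{2i\phi_j}$, with $\phi_1,\phi_2,\phi_3$ real and continuous in $\theta$. At $\theta=0$ they are $i,-1,-i$, and we start with $\phi_j=-\pi/4,0,\pi/4$. Then $\sum\phi_j=w\theta/2$, and $\det(1-\psi(\beta))=8e^{iw\theta/2}\prod\cos\phi_j$. Comparing arguments, and values at $\theta=0$, shows that the number in question is $8\prod\cos\phi_j$.

For fixed $\sum\phi_j$, all $\tan\phi_j$ agree at a critical point where this product is non-zero. So the non-zero critical values are among the three listed numbers. These include a positive and a negative number, since the three cosines add up to zero.
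\end{proof}

\begin{lemma}\label{lem:three}
If $\dim H_1(\Sigma(K);\F_3)\geq2$ and $3\nmid w$, then $(t^2-t+1)^2$ divides $\Delta$.
\end{lemma}
\begin{proof}
Let $\rho\colon B_4\subset B_5\to\mathrm{Sp}_4(\F_3)$ be the action on the homology of the double cover of the disc branched in five points. Its image is the stabiliser of a non-zero vector $z$ \cite{AC}, which has order $648$. This is also the order of the quotient of $B_4$ by the normal closure $N$ of $s_1^3$ \cite{C}. Hence $\ker\rho=N$.

The cokernel of $\rho(\beta)-1$ is $H_1(\Sigma(K);\F_3)\oplus\F_3$, because the closure of $\beta$ in $B_5$ is the split union of $K$ and an unknot. So $\rho(\beta)$ is the identity or a transvection along a vector $v\in z^\perp$. The identity and the transvections along $z$ are the images of the powers of $\delta^4$, and these are excluded by $3\nmid w$. By Witt's theorem, the stabiliser of $z$ is transitive on $z^\perp\setminus\langle z\rangle$. So $\beta$ is conjugate to $s_1^{\pm1}$ modulo $N$.

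At $t=e^{\pi i/3}$, the representation $\psi$ is trivial on $N$, so $1-\psi(\beta)$ has rank one. Its determinant therefore has a double zero there.
\end{proof}

\begin{proposition}\label{prop:writhe}
Suppose that $|\sigma(K)|<2g(K)=2\gtop(K)$. If $g(K)=1$, then $w\neq\pm5$. If $g(K)=2$, then $w\neq\pm1,\pm7$, and $K$ is not fibred if $w=\pm5$.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{sec:seifert} for a surface of minimal genus, so $M$ is indefinite. By Freedman's theorem, $\Delta\neq1$. Put $y=2-t-t^{-1}$.

If $g(K)=1$, then $\Delta=1+by$ and $\det M=-1-4b<0$, so $b>0$. For $w=\pm5$, however, Lemma~\ref{lem:unitary} gives $\Delta(e^{2\pi i/5})\leq1$.

Let $g(K)=2$. We claim that $M$ is not locally split. Otherwise, by Proposition~\ref{prop:local}, $\Gamma$ has a two-dimensional complex eigenspace. Its eigenvalue $\lambda$ is not $\frac12$, and by adjointness $1-\lambda$ has a two-dimensional eigenspace too. Thus $\Gamma^2-\Gamma+c=0$ for an integer $c\neq0$, and $\Delta=(1-cy)^2$. Lemma~\ref{lem:unitary} gives $(1-c)^2<5$. So $\Z[\Gamma]$ is the quadratic ring of discriminant $5$, $-3$, $-7$ or $-11$, a principal ideal domain, and $H$ is a free module over it.

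By Lemma~\ref{lem:split}, there is $x\neq0$ with $q(x)=0$. Write $x=rx_0$, with $r\in\Z[\Gamma]$ and $x_0$ part of a basis of this module. Since $q(rx_0)$ is $q(x_0)$ times the norm of $r$, we get $q(x_0)=0$. As $x_0$ is free, this contradicts Lemma~\ref{lem:free}, and the claim follows.

So there is an odd prime $p$ for which all zeroes of $q$ modulo $p$ lie in the radical. Then $M$ has rank at most 2 modulo $p$. As $\det M\equiv1\pmod 4$, we may write $\det M=p^2k$ with $k\equiv1\pmod4$.

Suppose $k=1$. Then $M$ has signature zero and square determinant. It is hyperbolic over $\mathbb R$, and over $\Q_\ell$ for all primes $\ell\neq p$; for $\ell=2$, this uses that $M$ is even. Over $\Z_p$ we have $M=M_0\oplus pM_1$, with $M_0$ and $M_1$ unimodular of rank two. The form $M_0$ is anisotropic modulo $p$, and so is $M_1$, because their determinants agree up to squares. Thus $M$ is anisotropic over $\Q_p$, which contradicts Hilbert reciprocity. Hence $k\neq1$.

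Now let $w\in\{\pm1,\pm5,\pm7\}$. If $p=3$, then Lemma~\ref{lem:three} gives $\Delta=(1-y)^2$ and $\det M=9$, which we have just excluded. So $p\geq5$, and
\begin{equation}\label{eq:det}
\det M\leq-75\quad\text{or}\quad\det M\geq125.
\end{equation}
Write $\Delta=1+yf(y)$, where $f(y)=ay+b$ with $a,b\in\Z$. Then
\[ \det M=1+4f(4)=4\Delta(e^{\pi i/3})-3+12a. \]
If $K$ is fibred, then $a=\pm1$ and $|\det M|\leq31$, contradicting \eqref{eq:det}.

For $w=\pm1,\pm7$, apply Lemma~\ref{lem:unitary} with $\theta=\pi/5$ and $\theta=2\pi/5$. These correspond to $y_1=(3-\sqrt5)/2$ and $y_2=y_1+1$. Rounding outwards, we obtain the following bounds, where the last column comes from $f(4)=f(y_2)+(4-y_2)(f(y_2)-f(y_1))$.
\[
\begin{array}{c|c|c|c}
w&f(y_1)&f(y_2)&f(4)\\\hline
\pm1&[-4.001,\ 4.076]&[-2.458,\ 4.694]&[-19.6,\ 27.5]\\
\pm7&[-8.473,\ 0.175]&[-5.138,\ 2.342]&[-19.1,\ 30.7]
\end{array}
\]
By \eqref{eq:det}, the only possibility is $f(4)=-19$, that is, $f(y)=-19+a(y-4)$. The upper bound on $f(y_1)$ and the lower bound on $f(y_2)$ then give $-6.4<a<-6.3$ in the first row, and $-5.4<a<-5.2$ in the second. This is impossible for an integer $a$.
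\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For 3-braid knots, the statement is \cite[Theorem~1.1]{BLMT}; the knots listed there are strongly quasipositive. So suppose that $K$ is not a 3-braid knot, and that $\gtop(K)=g(K)=g$. By Theorem~\ref{thm:band}, $K$ is the closure of a band word of length $2g+3$. This word is tight and not reducible. Let $k$ be its number of negative letters, so that its writhe is $2g+3-2k$. By Proposition~\ref{prop:two}, $k\neq2$.

We first show that $|\sigma(K)|=2g$. For $g\geq3$ this is Theorem~\ref{thm:general}, since $K$ has bridge number at most 4. For $g\leq2$, pass to the mirror if necessary so that $k\leq g+1$. If $k=1$, then $K$ is fibred by Proposition~\ref{prop:one}. Fibred knots of genus one are 3-braid knots, so $g=2$, and the writhe is 5. The other possibilities are $(g,k)=(1,0)$, $(2,0)$ and $(2,3)$, with writhes $5$, $7$ and $1$. In all four cases, Proposition~\ref{prop:writhe} shows that $|\sigma(K)|=2g$.

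Thus the Seifert form of the band surface is definite. Choose the mirror anew so that $Q$ is positive definite. By \eqref{eq:Q}, every cycle then has at least two positive letters. So the negative letters form a forest. They do not form a spanning tree, since any positive letter would complete a cycle with only one positive letter. Hence $k\leq2$, and so $k\leq1$. If $k=0$, then $K$ is strongly quasipositive by definition. If $k=1$, then $K$ bounds a plumbing of positive Hopf bands, and is strongly quasipositive by Rudolph~\cite{R}.
\end{proof}

\begin{remark}
For 3-braids, \cite{BLMT} also lists the knots with maximal signature, and shows that $g_4(K)=g(K)$ forces $K$ or its mirror to be strongly quasipositive, apart from the figure-eight knot. We have not compiled such a list for 4-braids. As for the smooth statement, Theorem~\ref{thm:band} and Propositions~\ref{prop:one} and~\ref{prop:two} reduce it on four strands to tight words with at least three letters of each sign. We leave that case open.
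\end{remark}

\begin{thebibliography}{BLMT}
\bibitem[A'C]{AC} N.~A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979), 318--327.
\bibitem[Ba]{Ba} S.~Baader, \emph{On the stable 4-genus of knots with indefinite Seifert form}, arXiv:1408.6091.
\bibitem[BLMT]{BLMT} S.~Baader, L.~Lewark, F.~Misev, P.~Tru\"ol, \emph{3-braid knots with maximal 4-genus}, arXiv:2303.11918.
\bibitem[Be]{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.
\bibitem[BF]{BF} J.~Birman, E.~Finkelstein, \emph{Studying surfaces via closed braids}, J. Knot Theory Ramifications 7 (1998), 267--334.
\bibitem[BKL]{BKL} J.~Birman, K.~H.~Ko, S.~J.~Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998), 322--353.
\bibitem[BM]{BM} J.~Birman, W.~Menasco, \emph{Studying links via closed braids VI: a non-finiteness theorem}, Pacific J. Math. 156 (1992), 265--285.
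\bibitem[C]{C} H.~S.~M.~Coxeter, \emph{Factor groups of the braid group}, Proc. Fourth Canadian Math. Congress (Banff, 1957), 95--122.
\bibitem[E]{E} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.
\bibitem[FL]{FL} P.~Feller, L.~Lewark, \emph{On classical upper bounds for slice genera}, Selecta Math. 24 (2018), 4885--4916.
\bibitem[F]{F} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.
\bibitem[HS]{HS} M.~Hirasawa, A.~Stoimenow, \emph{Examples of knots without minimal string Bennequin surfaces}, Asian J. Math. 7 (2003), 435--445.
\bibitem[I]{I} T.~Ito, \emph{A quantitative Birman--Menasco finiteness theorem and its application to crossing number}, arXiv:2010.12150.
\bibitem[J]{J} V.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987), 335--388.
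\bibitem[KT]{KT} L.~Kauffman, L.~Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. 216 (1976), 351--365.
\bibitem[LL]{LL} E.-K.~Lee, S.-J.~Lee, \emph{Unknotting number and genus of 3-braid knots}, arXiv:1305.3455.
\bibitem[L]{L} L.~Liechti, \emph{Positive braid knots of maximal topological 4-genus}, Math. Proc. Cambridge Philos. Soc. 161 (2016), 559--568.
\bibitem[N]{N} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.
\bibitem[OM]{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem[P]{P} M.~Powell, \emph{The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications 26 (2017), 1740008.
\bibitem[R]{R} L.~Rudolph, \emph{Quasipositive plumbing}, Proc. Amer. Math. Soc. 126 (1998), 257--267.
\bibitem[S]{S} C.~Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984), 199--202.
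\bibitem[Y]{Y} K.~Yanagida, \emph{Blanchfield pairings from the Burau representation and the topological slice genus of positive 3-braid knots}, arXiv:2612.02280.
\end{thebibliography}
\end{document}
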